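\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Rr}{\mathcal R}
\newcommand{\D}{\mathcal D}
\newcommand{\h}{\mathfrak h}
\newcommand{\ve}{\varepsilon}
\newcommand{\UC}{\operatorname{UC}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\rm(\roman*),itemsep=2pt}

\title[Pathwise attraction to the stationary horizon]{Pathwise attraction of the KPZ fixed point to the stationary horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
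The stationary horizon (SH) is known to attract the KPZ fixed point in probability when the initial data have prescribed asymptotic slopes. We prove a pathwise statement with no slope condition. On one event of probability one, every solution whose initial data are bounded above by $o(|x|^{5/4})$ has the same increments on a given compact interval as a member of the evolving SH, at all times outside a set of density zero. The data may depend on the driving directed landscape in any way. The growth condition is optimal. For data of at most linear growth, the exceptional times before $T$ have measure at most $T^{2/3+o(1)}$, and the exponent is optimal. We also show that attraction to a Brownian solution never holds almost surely at all large times, for any data independent of the Brownian motion. As applications we obtain an ergodic theorem valid simultaneously for all data of at most linear growth, and uniqueness of SH without assumptions on slopes or on adaptedness.
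\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{KPZ fixed point and stationary horizon}
The KPZ fixed point \cite{MQR} is the scaling limit of the height functions in the Kardar--Parisi--Zhang class. It is given by a variational formula in the directed landscape \cite{DOV,NQR}, so one realization of the landscape drives the solutions from all initial data. Brownian motion with any drift is invariant up to a height shift. The stationary horizon (SH), introduced in \cite{Bus} and found independently in \cite{SS}, is a coupling of these Brownian motions over all drifts.

Busani, Sepp\"al\"ainen and Sorensen \cite[Theorem 2.1]{BSS} proved that SH is jointly invariant, attractive and unique. Their attractiveness statement concerns finitely many initial functions of at most linear growth, coupled arbitrarily with the landscape, each satisfying a slope condition that singles out one drift. With probability tending to one, the solutions at time $t$ have the same increments on $[-a,a]$ as the corresponding members of the evolving SH. Uniqueness is proved under the same slope conditions. Earlier results of this kind are due to Pimentel \cite{Pim} and, for the Burgers equation, to Bakhtin, Cator and Khanin \cite{BCK}.

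\subsection{Invariant measures and eternal solutions}
The main case excluded by the slope conditions is that of V-shaped data, whose shock has no drift. Dunlap and Sorensen \cite{DS} showed that such data carry no invariant measure. They concluded that Brownian motions with drift are the only extremal invariant measures, and found the limiting law of the shock for three choices of data. These are statements about laws, for data independent of the landscape.

The almost sure results we know of send the \emph{initial} time to $-\infty$. They include the one force--one solution principle \cite[Theorem 5.1]{BSS} and the classification of eternal solutions by Bhattacharjee, Busani and Sorensen \cite{BBS1,BBS2} and by Rassoul-Agha and Sweeney \cite{RS}. They do not describe what one solution does near the origin as time runs forward.

\subsection{Attraction along a trajectory}
We treat the forward problem for all solutions at once. Two simple strengthenings of \cite[Theorem 2.1]{BSS} turn out to be false. Convergence in probability cannot be upgraded to almost sure convergence. Also, if the arbitrary coupling is kept and the slope conditions are dropped, then the laws at large times need not approach mixtures of Brownian motions. Both failures occur on a sparse set of times. Our main result, Theorem \ref{thm:main}, bounds this set almost surely and uniformly over the initial data.

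For data bounded above by a multiple of $1+|x|^p$, with $1\le p\le 5/4$, the exceptional times before $T$ have measure at most
\[
T^{\frac{1+p}{3(2-p)}+o(1)}.
\]
They have density zero for all data that are $o(|x|^{5/4})$. Theorem \ref{thm:sharp} shows that the exponent is attained for each $p$, and that density zero fails for suitable data below $b|x|^{5/4}$, however small $b>0$ is. Theorem \ref{thm:erg} gives the ergodic theorem and uniqueness.

The exponents have a simple explanation. Suppose that two families of geodesics, with slopes $\pm\theta$, compete for the origin at time $t$. Their weights fluctuate on the scale $t^{1/3}$, so the shock between them moves on the scale $t^{1/3}/\theta$. It should therefore lie in $[-a,a]$ a fraction $a\theta t^{-1/3}$ of the time. Growth like $|x|^p$ produces $\theta\approx t^{(p-1)/(2-p)}$, which equals $t^{1/3}$ when $p=5/4$. The difficulty is that data chosen with knowledge of the landscape can try to cancel the fluctuations and hold the shock in place. We show that, over suitable time intervals, all that the data can do is add an almost monotone function to a process that is locally close to Brownian motion. Brownian motion cannot stay near a monotone function for long.

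\subsection{Inputs}
We use the invariance and the properties of SH from \cite{BSS}, two regularity bounds from \cite{DOV}, and convergence of exponential last-passage percolation from \cite{DV}. Several ideas are borrowed.
\begin{itemize}
\item Comparison with stationary solutions through exit points is the method of \cite{BCK,Pim,BSS}.
\item Reading the motion of a shock from an earlier profile along characteristics goes back to Ferrari and Fontes \cite{FF}, and is used in \cite{DS}.
\item The multiscale count in Lemma \ref{lem:tie} adapts the argument of Angel, Balka and Peres \cite{ABP} for increasing subsequences of random walks; see also \cite{ABMP}.
\item Lemma \ref{lem:dec} follows the approach of \cite[Proposition 2.6]{Dau}. Related spatial independence results are in \cite{HP,GGH}. The renormalization built on it is of a type familiar from percolation.
\item The exponent $2/3$ appears in the work of Ganguly and Zhang \cite{GZ} as the dimension of the set of times at which the difference of two narrow wedge solutions varies. We do not use their result.
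\end{itemize}

\subsection{Organization of the paper}
Section \ref{sec:model} states the theorems. Section \ref{sec:inputs} records the quoted results and first estimates. Sections \ref{sec:local}--\ref{sec:proof} prove Theorem \ref{thm:main}. Section \ref{sec:sharp} proves Theorem \ref{thm:sharp}, and Section \ref{sec:erg} proves Theorem \ref{thm:erg}. Section \ref{sec:open} lists open problems. The appendix contains two estimates for Brownian motion.

\section{Model and main theorems}\label{sec:model}

\subsection{Notation}
\begin{enumerate}
\item $|A|$ is the outer Lebesgue measure of $A\subseteq\R$.
\item A bar denotes recentering in space: $\bar f(x,t)=f(x,t)-f(0,t)$.
\item $C$ and $c$ are positive constants that may change from line to line. They may depend on the parameter $\ve$ when one is present.
\item Given a large integer $n$, we put $K=\lceil\log^5n\rceil$. An event has \emph{overwhelming probability} if its complement has probability $O(n^{-M})$ for every $M$, uniformly in the other parameters apart from $\ve$.
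\end{enumerate}

\subsection{KPZ fixed point}
Let $\Ll(x,s;y,t)$, $0\le s<t$, be the directed landscape. It is continuous, has independent increments over disjoint time intervals, and satisfies
\[
\Ll(z,r;x,t)=\max_{y}\{\Ll(z,r;y,s)+\Ll(y,s;x,t)\},\qquad r<s<t.
\]
A geodesic is a continuous path along which $\Ll$ is additive. Almost surely, geodesics exist between all pairs of points at different times.

Let $\UC_*$ be the set of upper semicontinuous $\h:\R\to[-\infty,\infty)$, not identically $-\infty$, with $\limsup_{|x|\to\infty}\h(x)/x^2\le0$. The usual state space $\UC\subset\UC_*$ consists of those $\h$ with $\h(x)\le A(1+|x|)$ for some $A$. We say that $\h$ is \emph{supported} in a set if it equals $-\infty$ outside that set. The \emph{solution} started from $\h$ is
\[
h(x,t;\h)=\max_z\{\h(z)+\Ll(z,0;x,t)\}.
\]
The maximizers are called \emph{exit points}, and $Z(x,t)=Z(x,t;\h)$ is the rightmost one. Define the exit slope and the interval of exit slopes
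\[
\xi_t(\h)=\frac{Z(0,t)}t,\qquad \Lambda_t(\h,a)=\Bigl[\frac{Z(-a,t)}t,\frac{Z(a,t)}t\Bigr].
\]
The following deterministic quantity measures the growth of $\h$ that is relevant at time $T$:
\[
\Theta_T(\h)=\inf\Bigl\{\Theta\ge1:\ \h(z)\le\sup_{[-T,T]}\h+\frac{z^2}{4T}\ \text{ whenever }|z|\ge\Theta T\Bigr\}.
\]

\subsection{Stationary horizon}
Let $G=\{G_\xi\}_{\xi\in\R}$ be a stationary horizon independent of $\Ll$. Each $G_\xi$ is a two-sided Brownian motion with variance $2$ per unit length and drift $2\xi$. Write
\[
H_\xi(x,t)=h(x,t;G_\xi).
\]
For $\h\in\UC_*$ and $a>0$ define two sets of exceptional times:
\begin{align*}
E(\h,a)&=\{t>0:\ \bar h(\cdot,t;\h)\not\equiv\bar H_\xi(\cdot,t)\text{ on }[-a,a]\text{ for some }\xi\in\Lambda_t(\h,a)\},\\
E^*(\h,a)&=\{t>0:\ \bar h(\cdot,t;\h)\not\equiv\bar H_\xi(\cdot,t)\text{ on }[-a,a]\text{ for every }\xi\in\R\}.
\end{align*}
Both increase with $a$, and $E^*\subseteq E$. At a time outside $E(\h,a)$, the solution agrees on $[-a,a]$, up to a constant, with the stationary solution of index $\xi_t(\h)$. Upper bounds are proved for the larger set and their optimality for the smaller one.

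\subsection{Pathwise attractiveness}
For $1\le p\le5/4$ and $\kappa\ge0$ put
\[
\chi=\chi(p,\kappa)=\kappa+\frac{1+p}{3(2-p)}.
\]
Thus $\chi(1,0)=2/3$ and $\chi(5/4,0)=\chi(1,1/3)=1$.

\begin{theorem}\label{thm:main}
For each $\ve\in(0,1)$ there are a constant $C$ and an almost surely finite random time $T_0$ such that, for all $T\ge T_0$, all $a\ge1$ and all $\h\in\UC_*$,
\begin{equation}\label{eq:main}
|E(\h,a)\cap[T,2T]|\le CT\Bigl(\frac{a\,\Theta_T(\h)}{T^{1/3}}\Bigr)^{1-\ve}.
\end{equation}
In particular, the following hold on a single event of probability one, for all $a>0$ and all $\h\in\UC_*$.
\begin{enumerate}
\item If $\limsup_{|x|\to\infty}\h(x)/|x|^{5/4}\le0$, then $|E(\h,a)\cap[0,T]|=o(T)$.
\item If $\h(x)\le A(1+|x|^p)$ for some $A$, and $\chi(p,\kappa)\le1$, then
\[
|\{t\le T:t\in E(\h,at^\kappa)\}|\le T^{\chi+o(1)}.
\]
So $|E(\h,a)\cap[0,T]|\le T^{2/3+o(1)}$ for every $\h\in\UC$.
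\end{enumerate}
\end{theorem}

\begin{remark}
The time $T_0$ does not depend on $\h$. The theorem therefore covers random data coupled with $(G,\Ll)$ in any way. If the landscape is defined at all real times, one may take for $G$ the backward Busemann process at time $0$ \cite[Theorems 5.1 and 5.3]{BSS}. The theorem is then a statement about the landscape alone.
\end{remark}

\begin{theorem}\label{thm:sharp}
Fix $a>0$.
\begin{enumerate}
\item {\rm(The exponents and the growth condition are optimal)} Let $\chi(p,\kappa)\le1$ and $b>0$. Almost surely there is $\h\in\UC_*$ with $\h(x)\le b|x|^p$ such that
\[
\limsup_{T\to\infty}T^{-\chi}\,|\{t\le T:t\in E^*(\h,at^\kappa)\}|>0.
\]
\item {\rm(Attraction is not almost sure)} Let $\xi\in\R$, and let $\h$ be a random element of $\UC_*$ such that $(\h,\Ll)$ is independent of $G_\xi$. Almost surely,
\[
\limsup_{T\to\infty}\frac{\log|\{t\le T:\bar h(\cdot,t;\h)\not\equiv\bar H_\xi(\cdot,t)\text{ on }[-a,a]\}|}{\log T}\ge\frac23 .
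\]
Equality holds for $\h(x)=2\xi x$.
\item {\rm(Failure at deterministic times)} There is an $\Ll$-measurable $\h\in\UC$ such that $\bar h(\cdot,2^j;\h)$ converges in law to $G_{-1}\vee G_1$ as $j\to\infty$.
\end{enumerate}
\end{theorem}

The limit in (iii) is V-shaped, so it is not a mixture of Brownian motions with drift. Hence the convergence in probability of \cite{BSS} does not extend to general data under arbitrary couplings, and some times have to be discarded.

\subsection{Ergodic theorem and uniqueness}
For $\boldsymbol\xi\in\R^k$ let $\mu_{\boldsymbol\xi}$ be the law of $(G_{\xi_1},\dots,G_{\xi_k})$ on $C(\R)^k$. Given $\h^1,\dots,\h^k$, write $\mathbf h_t=(\bar h(\cdot,t;\h^i))_{i\le k}$ and $\boldsymbol\xi_t=(\xi_t(\h^i))_{i\le k}$.

\begin{theorem}\label{thm:erg}
{\rm(Ergodic theorem)} On a single event of probability one, for all $k$, all $\h^1,\dots,\h^k\in\UC$ and all bounded continuous $F:C(\R)^k\to\R$,
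\begin{equation}\label{eq:erg}
\lim_{T\to\infty}\frac1T\int_0^T\bigl(F(\mathbf h_t)-\mu_{\boldsymbol\xi_t}(F)\bigr)\,dt=0 .
\end{equation}

{\rm(Uniqueness)} Let $\h^1,\dots,\h^k$ be random elements of $\UC$, coupled arbitrarily with $\Ll$. The averages $\frac1T\int_0^T\operatorname{Law}(\mathbf h_t)\,dt$ are tight as $T\to\infty$, and each limit point is a mixture of the laws $\mu_{\boldsymbol\xi}$. In particular, if the law of $\mathbf h_t$ does not depend on $t$, then it is such a mixture.
\end{theorem}

\begin{remark}
Under the slope conditions of \cite{BSS}, $\xi_t(\h^i)$ converges to the prescribed index $\xi_i$ \cite[Appendix B]{BSS}. The empirical law of the trajectory then converges to $\mu_{\boldsymbol\xi}$. This holds for all slopes at once, including the random slopes at which the one force--one solution principle fails. For $k=1$ and data independent of $\Ll$, the classification of invariant laws is due to \cite{DS}, on a larger state space.
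\end{remark}

\section{Summary of known results and first estimates}\label{sec:inputs}

\subsection{Quoted results}
Put $\Rr(x,s;y,t)=\Ll(x,s;y,t)+(x-y)^2/(t-s)$.
\begin{enumerate}[label=(L\arabic*)]
\item \cite[Lemma 10.2]{DOV} The law of $\Rr$ is invariant under time shifts and under the shears $(x,s)\mapsto(x+d+\xi s,s)$. For $T>0$, the field $T^{-1/3}\Ll(T^{2/3}x,Ts;T^{2/3}y,Tt)$ has the law of $\Ll$.
\item \cite[Corollary 10.7]{DOV} There is a random $C_1$, with $\Pp(C_1>m)\le Ce^{-cm^{3/2}}$, such that for all $v=(x,s;y,t)$,
\[
|\Rr(v)|\le C_1(t-s)^{1/3}\log^{4/3}\Bigl(\frac{2(\|v\|+2)}{t-s}\Bigr)\log^{2/3}(\|v\|+2).
\]
\item \cite[Proposition 10.5]{DOV} For $b\ge3$ there is a random $C_2$, with $\Pp(C_2>m)\le Cb^{10}e^{-cm^{3/2}}$, such that for $|x|,|y|,|z|\le b$ and $t\in[\frac12,3]$,
\[
|\Rr(z,0;y,t)-\Rr(z,0;x,t)|\le C_2|y-x|^{1/2}\log^{1/2}(4b/|y-x|).
\]
\item \cite[Theorems 1.7 and 1.8]{DV} Rescaled last-passage percolation with i.i.d.\ exponential weights can be coupled with $\Ll$ so that it converges locally uniformly, almost surely. In this coupling, geodesics between given points converge in the Hausdorff metric to the almost surely unique geodesic of $\Ll$.
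\end{enumerate}
The next facts are from \cite[Appendix D and Theorems 2.1, 5.1, 5.3]{BSS}.
\begin{enumerate}[label=(S\arabic*)]
\item For $\alpha<\alpha'$, the pair $(G_\alpha,G_{\alpha'})$ has the law of $(B,\,B+S-S(0))$. Here $S(y)=\sup_{x\le y}(B'-B)(x)$, and $B,B'$ are independent with the laws of $G_\alpha,G_{\alpha'}$.
\item For $x<y$, the map $\xi\mapsto G_\xi(y)-G_\xi(x)$ is a nondecreasing jump process, and
\[
\Pp(G_{\alpha'}-G_\alpha\text{ is nonconstant on }[x,y])\le C(\alpha'-\alpha)\sqrt{y-x}.
\]
The function $H_{\alpha'}(\cdot,t)-H_\alpha(\cdot,t)$ is nondecreasing for all $t$ and all $\alpha<\alpha'$.
\item $G$ has stationary spatial increments, and $\{T^{-1/3}G_{T^{-1/3}\xi}(T^{2/3}\,\cdot\,)\}_\xi$ has the law of $G$.
\item For each $t$, $\{\bar H_\xi(\cdot,t)\}_\xi$ has the law of $G$. For finitely many given indices, the process $t\mapsto(\bar H_{\xi_i}(\cdot,t))_i$ is stationary and ergodic. (It is the time reflection of the Busemann process.)
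\end{enumerate}
\emph{Rescaling by $T$} means applying the scalings in (L1) and (S3) together. It divides times by $T$ and distances by $T^{2/3}$, and multiplies slopes by $T^{1/3}$.

\subsection{Comparison of solutions}
For a solution $f$ and $s<t$, let $Z^f_s(x,t)$ be the rightmost maximizer of $y\mapsto f(y,s)+\Ll(y,s;x,t)$. The next lemma is standard. It also applies to solutions started at positive times, such as $\Ll(z,s;\cdot,\cdot)$.

\begin{lemma}\label{lem:comp}
Let $f,g$ be solutions and $r<s<t$.
\begin{enumerate}
\item $Z^f_s(x,t)$ is nondecreasing in $x$, and $Z^f_r(x,t)=Z^f_r(Z^f_s(x,t),s)$. The point $(Z^f_s(x,t),s)$ lies on a geodesic from $(Z^f_r(x,t),r)$ to $(x,t)$.
\item If $x<y$ and $Z^f_s(y,t)\le Z^g_s(x,t)$, then $(g-f)(x,t)\le(g-f)(y,t)$.
\item $(f-g)(Z^g_s(x,t),s)\le(f-g)(x,t)\le(f-g)(Z^f_s(x,t),s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $x<y$, the difference $\Ll(z,s;y,t)-\Ll(z,s;x,t)$ is nondecreasing in $z$, because paths cross. This gives the monotonicity in (i), and it gives (ii). By the composition law, the time-$r$ maximizers for $(x,t)$ are exactly the time-$r$ maximizers for the points $(y,s)$, where $y$ runs over the time-$s$ maximizers. This gives the rest of (i). For (iii), use the maximizer for each solution as a competitor for the other.
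\end{proof}

Let $\bar y$ be the position at time $s$ of the segment from $(z,r)$ to $(x,t)$. Then
\begin{equation}\label{eq:quad}
\frac{(y-z)^2}{s-r}+\frac{(x-y)^2}{t-s}-\frac{(x-z)^2}{t-r}=\frac{(t-r)(y-\bar y)^2}{(s-r)(t-s)} .
\end{equation}
If $(y,s)$ lies on a geodesic between the two points, then \eqref{eq:quad} equals
\[
\Rr(z,r;y,s)+\Rr(y,s;x,t)-\Rr(z,r;x,t).
\]
Since geodesics are continuous, we obtain the following \emph{confinement principle}. Suppose that $t-r\le3$, and that $|\Rr|\le\ell$ for all pairs of points within horizontal distance $2\sqrt\ell$ of the segment. Then every geodesic between its endpoints stays within $\frac32\sqrt\ell$ of the segment.

\begin{lemma}\label{lem:reg}
There is an event $\Omega_n$ of overwhelming probability on which the following hold for all $|x|,|y|,|z|\le n$ and $t\in[\frac12,3]$. In {\rm(b)} and {\rm(c)}, $\frac12\le s<t$, $\sigma\in[1/n,2]$, $t-s\le\sigma^3$, and $\bar y=x+(z-x)(t-s)/t$.
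\begin{enumerate}[label=\rm(\alph*)]
\item $|\Rr(z,0;y,t)-\Rr(z,0;x,t)|\le K(|y-x|^{1/2}+1/n)$.
\item Every geodesic from $(z,0)$ to $(x,t)$ stays within $K$ of the straight segment. At time $s$ it is within $K\sigma^2$ of $\bar y$.
\item $|\Rr(z,0;x,t)-\Rr(z,0;\bar y,s)|\le K^2\sigma$.
\item For integers $|\alpha|\le n$, the exit points of $H_\alpha$ at $(x,t)$ are within $K$ of $x+\alpha t$.
\end{enumerate}
In {\rm(d)}, any fixed number of further deterministic values $\alpha\in[-n,n]$ may be included.
\end{lemma}
\begin{proof}
With overwhelming probability $C_1,C_2\le\log^2n$, where $b=2n$. Then (a) holds on $[-2n,2n]$. Also $|\Rr|\le K\sigma$ for pairs of points of $[-2n,2n]\times[0,3]$ whose times differ by at most $\sigma^3$. Confinement gives the first claim in (b).

Let $y$ be the position of the geodesic at time $s$, and write $|y-\bar y|=u\sigma^2$. The reverse triangle inequality gives $\Rr(z,0;x,t)\ge\Rr(z,0;\bar y,s)+\Rr(\bar y,s;x,t)$. Hence \eqref{eq:quad} and (a) yield $u^2\le K\sqrt u+3K$, so $u\le K$. The same inequality gives the lower bound in (c). The upper bound follows from (a) and $\Rr(z,0;x,t)\le\Rr(z,0;y,s)+\Rr(y,s;x,t)$.

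For (d), put $B(z)=G_\alpha(z)-2\alpha z$ and $z_0=x+\alpha t$. With overwhelming probability, $|B(z)-B(z')|\le(1+|z-z'|)\log^2n$ for all $z\in\R$, all $|z'|\le4n$ and all the given $\alpha$. Comparing an exit point $z$ with $z_0$ gives
\[
\tfrac13(z-z_0)^2\le(1+|z-z_0|)\log^2n+C\log^2n\,\log^2(n+|z-z_0|).
\]
So $|z-z_0|\le K$.
\end{proof}

By shearing, for any $\xi$ and $t_0$ there is also an event $\Omega_n(\xi,t_0)$ of overwhelming probability on which the lemma holds for points within horizontal distance $n$ of the line $s\mapsto\xi(t_0-s)$. Part (d) then holds for $\alpha\in\xi+\Z$ with $|\alpha-\xi|\le n$. The probability bound is uniform in $\xi$.

\section{Estimates on short time intervals}\label{sec:local}

In Sections \ref{sec:local}--\ref{sec:proof} we work with times of order one and large slopes. Throughout, $\ve\in(0,\frac1{10})$ is fixed.

\subsection{Ties between two localized solutions}

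\begin{lemma}\label{lem:tie}
Let $\rho>0$ be small and $n=\lceil1/\rho\rceil$. Let $\theta\ge1/\rho$, $t_0\in[\frac12,2]$, $I=[t_0,t_0+1/\theta]$, and $\xi_+,-\xi_-\in[\theta/100,100\theta]$. With overwhelming probability, for all solutions $f_\pm$ with initial data supported in $[\xi_\pm t_0-1,\xi_\pm t_0+1]$, the set
\[
\{t\in I:|f_+(0,t)-f_-(0,t)|<\rho\}
\]
can be covered by at most $\rho^{-1-\ve}$ intervals of length $\rho^2/\theta$.
\end{lemma}
\begin{proof}
Work on $\Omega_n(\xi_+,t_0)\cap\Omega_n(\xi_-,t_0)$. Put $H_\pm=H_{\xi_\pm-10K}$ and $\phi_\pm=f_\pm-H_\pm$.

\smallskip\noindent\textbf{Step 1 (Transport along characteristics).}
Fix a sign and drop it from the notation. For $t\in I$ and $|x|\le3K/2$, the exit points of $H$ lie in $[\xi t_0-33K,\xi t_0-2K]$, by Lemma \ref{lem:reg}(d). By Lemma \ref{lem:comp}(ii), $\phi(\cdot,t)$ is nondecreasing on $[-3K/2,3K/2]$.

Let $g\in\{f,H\}$, let $s<t$ lie in $I$, and suppose $v=t-s\le\sigma^3$ with $\sigma\in[\rho,1]$. We claim that
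\begin{equation}\label{eq:transport}
|Z^g_s(0,t)-\xi v|\le70K\sigma^2,\qquad|g(0,t)-g(\xi v,s)+\xi^2v|\le K^3\sigma .
\end{equation}
Only starting points $z$ with $|z-\xi t_0|\le33K$ matter. For these, $\zeta=z/t$ satisfies $|\zeta-\xi|\le68K$. The first bound now follows from Lemma \ref{lem:reg}(b). That lemma also gives $|Z^g_s(0,t)|\le3K/2$, since $v\le\rho$ and $|\xi v|\le100$. By \eqref{eq:quad},
\[
\Ll(z,0;0,t)-\Ll(z,0;\xi v,s)+\xi^2v=\Rr(z,0;0,t)-\Rr(z,0;\xi v,s)+\tfrac ts\,v(\zeta-\xi)^2 .
\]
By Lemma \ref{lem:reg}(a) and (c), this is at most $K^3\sigma$ in absolute value. Maximizing over $z$ gives the second bound.

\smallskip\noindent\textbf{Step 2 (The data contribute an almost monotone function).}
Write
\[
f_+(0,t)-f_-(0,t)=Y(t)+\psi(t),
\]
where $Y(t)=H_+(0,t)-H_-(0,t)$ and $\psi(t)=\phi_+(0,t)-\phi_-(0,t)$.

Suppose that $v\ge K^6\rho^3$. By \eqref{eq:transport} with $\sigma=v^{1/3}$, the point $Z^g_s(0,t)$ has the sign of $\xi$. Lemma \ref{lem:comp}(iii) and spatial monotonicity then give $\phi_+(0,t)\ge\phi_+(0,s)$ and $\phi_-(0,t)\le\phi_-(0,s)$. If $v<K^6\rho^3$, the second bound in \eqref{eq:transport}, with $\sigma=K^2\rho$, gives the same inequalities up to an error $2K^5\rho$.

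Hence $\psi$ is within $4K^5\rho$ of its running maximum $\hat\psi$ on $I$. By \eqref{eq:transport} with $\sigma=1$ and Lemma \ref{lem:reg}(a), the total increase of $\hat\psi$ on $I$ is at most $K^4$.

\smallskip\noindent\textbf{Step 3 ($Y$ is locally close to Brownian motion).}
Fix a deterministic $s\in I$. By (S1) and (S4) we may write, on an extension of the probability space,
\[
\bar H_-(\cdot,s)=B_-,\qquad\bar H_+(\cdot,s)=B_++Q-Q(0).
\]
Here $B_\pm$ are independent Brownian motions with drift, and
\[
Q(y)=\sup_{r\ge0}\{(B_+-B_-)(y-r)-(B_+-B_-)(y)\}.
\]
The drift of $B_+-B_-$ is at least $1/(25\rho)$. With overwhelming probability its centered increments over $[y-r,y]$ are at most $(\rho+\sqrt r+r)\log^2n$ in absolute value, for all $y\in[0,100]$ and $r\ge0$. Then $0\le Q\le K\rho$ on $[0,100]$. So \eqref{eq:transport} gives
\begin{equation}\label{eq:frozen}
|Y(s+v)-Y(s)-W_s(v)|\le3K^3\sigma\qquad(v\le\sigma^3,\ s+v\in I,\ \sigma\in[\rho,1]),
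\end{equation}
where $W_s(v)=B_+(\xi_+v)-B_-(\xi_-v)-(\xi_+^2-\xi_-^2)v$. This is a Brownian motion with constant drift and with variance per unit time in $[\theta/25,400\theta]$.

\smallskip\noindent\textbf{Step 4 (Counting).}
Let $\lambda=\lceil\rho^{-\ve/6}\rceil$ and $\sigma_k=\lambda^{-k}$. Generation $k$ is the partition of $I$ into $\lambda^{2k}$ intervals of length $\sigma_k^2/\theta$. Let $\nu_k$ be the number of them that contain a time of the set in the statement. Let $k_*$ be the first $k$ with $\sigma_k<\lambda^3\rho$. Then $k_*\le6/\ve$.

Let $J=[s,s']$ belong to a generation $k<k_*$. Its length is at most $\sigma_k^2\rho\le\sigma_{k+1}^3$. By Step 2 and \eqref{eq:frozen}, all $t\in J$ in our set have $W_s(t-s)$ in one interval of length
\[
\hat\psi(s')-\hat\psi(s)+CK^5\sigma_{k+1}.
\]
Apply Lemma \ref{lem:BM}(i) to $W_s$, after Brownian scaling. With overwhelming probability, each interval of length $\sigma_{k+1}$ is visited during at most $K^2\lambda$ of the subintervals of $J$ in generation $k+1$. This event does not involve $f_\pm$, and we impose it for all of the polynomially many $J$. Summing over the $\nu_k$ relevant intervals $J$ gives
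\[
\nu_{k+1}\le K^2\lambda\bigl(K^4/\sigma_{k+1}+CK^5\nu_k\bigr),\qquad\text{so}\qquad
\nu_{k+1}\sigma_{k+1}\le K^8(\lambda+\nu_k\sigma_k).
\]
Thus $\nu_{k_*}\sigma_{k_*}\le(2K^8)^{k_*}\lambda\le\lambda^2$ for small $\rho$. The number of intervals of length $\rho^2/\theta$ that we need is at most $2\nu_{k_*}\sigma_{k_*}^2/\rho^2\le2\lambda^5/\rho\le\rho^{-1-\ve}$.
\end{proof}

\subsection{Disagreement of two stationary solutions}
Let $w>0$ be a small window width and $n=\lceil w^{-2}\rceil$. Define
\[
\D(\alpha,\alpha')=\{t\in[1,2]:H_{\alpha'}(\cdot,t)-H_\alpha(\cdot,t)\text{ is nonconstant on }[-w,w]\}.
\]

\begin{lemma}\label{lem:disc}
Let $w^{-\ve}\le\theta\le1/w$ and $\eta=\max(\sqrt w,1/\theta)$. Let $\xi$ be an integer with $\theta/20\le|\xi|\le3\theta$, and let $I\subseteq[1,2]$ be an interval of length $1/\theta$. With overwhelming probability, $I\cap\D(\xi-10K,\xi+10K)$ can be covered by at most $w^{-\ve}/\eta$ intervals of length $\eta^2/\theta$.
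\end{lemma}
\begin{proof}
Work on $\Omega_n$ and put $D=H_{\xi+10K}-H_{\xi-10K}$. Define generations as in the previous proof, now with $\lambda=\lceil w^{-\ve/5}\rceil$. Let $\nu_k$ count the intervals that meet the set in question, and let $k_*$ be the first $k$ with $\sigma_k<\lambda^3\eta$. Then $k_*\le C$.

Let $J=[s,s']$ belong to a generation $k<k_*$. Its length is at most $\sigma_{k+1}^3$, and $w\le\sigma_{k+1}^2$. For $t\in J$ and $|x|\le w$, Lemma \ref{lem:reg}(b),(d) places the time-$s$ maximizers of both solutions within $13K\sigma_{k+1}^2$ of $\xi(t-s)$. By Lemma \ref{lem:comp}(iii), if $D(\cdot,t)$ is nonconstant on $[-w,w]$, then $D(\cdot,s)$ is nonconstant on this neighborhood.

The neighborhoods are covered by $CK\lambda^2$ consecutive cells of length $\sigma_{k+1}^2$. Each cell is relevant to at most $CK$ subintervals of $J$ in generation $k+1$. By (S1), $D(\cdot,s)$ is, up to a constant, the running maximum of a Brownian motion with variance $4$ and drift $40K$. When the cells are scaled to length one, the drift is at most $40K/\lambda$. By Lemma \ref{lem:BM}(ii), with overwhelming probability $D(\cdot,s)$ is nonconstant on at most $CK^3\lambda$ cells.

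Hence $\nu_{k+1}\le K^5\lambda\nu_k$. The number of intervals of length $\eta^2/\theta$ that we need is at most $2\nu_{k_*}\sigma_{k_*}^2/\eta^2\le2K^{5k_*}\lambda^3/\eta\le w^{-\ve}/\eta$.
\end{proof}

On time intervals shorter than $\theta^{-3}$, a slope of order $\theta$ is hidden by the fluctuations of geodesics. There we use independence in time.

\begin{lemma}\label{lem:short}
Let $K\le\theta\le w^{-1/2}$, and let $J\subseteq[1,2]$ be an interval of length $\theta^{-3}$. With overwhelming probability,
\[
|J\cap\D(-4\theta,4\theta)|\le K^3\theta\sqrt w\,|J|.
\]
\end{lemma}
\begin{proof}
Let $s<t$ lie in $J$, with $v=t-s\ge w^{3/2}$, and put $r=K^2v^{2/3}$. Let $A(s,t)$ be the event that $\Ll(r,s;\cdot,t)-\Ll(-r,s;\cdot,t)$ is nonconstant on $[-w,w]$. On $\Omega_n$, the time-$s$ maximizers of $H_{\pm4\theta}$ at $(x,t)$, $|x|\le w$, have absolute value at most $w+5\theta v+Kv^{2/3}\le r$. So by Lemma \ref{lem:comp}(ii), $t\in\D(-4\theta,4\theta)$ implies $A(s,t)$ on $\Omega_n$.

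To estimate $\Pp(A(s,t))$, shift time and rescale by $v$. The starting points become $\pm K^2$, and the window width becomes $wv^{-2/3}\le1$. On $\Omega_n$, Lemma \ref{lem:comp}(ii) compares the two profiles with $H_{\pm2K^2}(\cdot,1)$. By (S2) and (S4),
\[
\Pp(A(s,t))\le q(v):=CK^2\sqrt w\,v^{-1/3}.
\]
Note that $q(v)\ge1$ for $v<w^{3/2}$.

Let $t_0$ be the left end of $J$. The events $A(t_{i-1},t_i)$ are independent for $t_0<t_1<\dots<t_m$. Therefore
\[
\E\bigl[|J\cap\D(-4\theta,4\theta)|^m;\Omega_n\bigr]\le m!\Bigl(\int_0^{|J|}q(v)\,dv\Bigr)^m\le m!\,(CK^2\theta\sqrt w\,|J|)^m .
\]
So the claimed bound fails on $\Omega_n$ with probability at most $2e^{-cK}$.
\end{proof}

\section{Ties on a long time interval}\label{sec:ties}

\begin{proposition}\label{prop:tie}
Let $\theta\ge1$ be a power of two and $\rho\in[1/\theta,1]$. With probability at least $1-C/\theta$, the following holds for all solutions $f_+$ and $f_-$ with initial data supported in $[\theta/8,2\theta]$ and $[-2\theta,-\theta/8]$, respectively. The set
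\[
\{t\in[1,2]:|f_+(0,t)-f_-(0,t)|<\rho\}
\]
can be covered by intervals of length $\rho^2/\theta$ with total length at most $C\rho^{1-\ve}$.
\end{proposition}

When $\rho$ is at most a negative power of $\theta$, a union bound in Lemma \ref{lem:tie} suffices. The sharp growth condition in Theorem \ref{thm:main}(i) requires $\rho$ to be small but otherwise unrelated to $\theta$. Then Lemma \ref{lem:tie} fails in some places, and we must show that no initial data can steer their geodesics through many of them.

\subsection{Decoupling}
A \emph{tube} of radius $m$ is the set of points within horizontal distance $m$ of a nonhorizontal segment in $\R\times[0,3]$. Its \emph{double} has the same axis and radius $2m$. An event is \emph{determined by} a collection of tubes if it is measurable with respect to the values $\Ll(\mathbf p;\mathbf q)$ with $\mathbf p,\mathbf q$ in a common tube of the collection.

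\begin{lemma}\label{lem:dec}
Let $m\ge1$. For $i=1,2$, let $A_i$ be determined by a pair of tubes of radius $20m$. If the doubles of the first pair are disjoint from the doubles of the second, then
\[
\Pp(A_1\cap A_2)\le\Pp(A_1)\Pp(A_2)+Ce^{-m}.
\]
\end{lemma}
\begin{proof}
By shearing and (L2), $|\Rr|\le m^2$ on each of the four doubles, except on an event of probability $q\le Ce^{-m}$. Off that event, confinement keeps every geodesic between two points of a tube inside its double.

Let $F_i$ be a continuous $[0,1]$-valued function of finitely many of the values that determine $A_i$. Choose disjoint open neighborhoods $U_1,U_2$ of the doubles of the two pairs. In the coupling (L4), replace the passage times that enter $F_i$ by passage times restricted to paths in $U_i$. For a fine enough lattice, the two restricted families are independent. Off the event of probability $q$, they eventually equal the unrestricted passage times, since the geodesics converge. Passing to the limit gives $\E[F_1F_2]\le(\E F_1+q)(\E F_2+q)+q$. Finally, approximate the indicators of $A_1$ and $A_2$ in $L^1$ by such functions.
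\end{proof}

\subsection{Proof of Proposition \ref{prop:tie}}
We may assume that $\rho$ is small, and hence that $\theta$ is large.

\smallskip\noindent\textbf{Step 1 (Boxes).}
Define scales and starting times by
\[
m_0=1,\quad m_1=\rho^{-2},\quad m_{k+1}=m_k^{3/2}\ \ (k\ge1),\qquad s_0=\tfrac12,\quad s_k=2^{-k}\ \ (k\ge1).
\]
Let $k_*$ be the largest $k$ with $m_k\le\sqrt\theta$. For $k\le k_*$, a \emph{$k$-box} is a cell that meets $[1,2]\times[\theta/20,3\theta]^2$ in the grid with mesh $(m_k/\theta,m_k,m_k)$ and a corner at $(1,0,0)$. A point $(t,y_+,y_-)$ of a $k$-box represents the two lines from $(\pm y_\pm,s_k)$ through $(0,t)$.

Let $(t_0,y_+,y_-)$ be the lowest corner of the box. The \emph{tubes of the box} have radius $20m_k$, and their axes are the lines of this corner over the times $[s_k,t_0+2m_k/\theta]$. Over these times, the lines of every point of the box are within $10m_k$ of the axes.

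A $k$-box is a \emph{child} of a $(k+1)$-box if they contain points $(t,y'_+,y'_-)$ and $(t,y_+,y_-)$, respectively, with
\[
\Bigl|y'_\pm-y_\pm\frac{t-s_k}{t-s_{k+1}}\Bigr|\le m_k .
\]
The doubled tubes of the child are then within $52m_k$ of the lines of $(t,y_+,y_-)$. In particular, they lie in the tubes of the parent. A box has at most $C(m_{k+1}/m_k)^3$ children. Two $k$-boxes are \emph{separated} if the doubled tubes of one are disjoint from those of the other.

We define bad boxes recursively. All other boxes are good.
\begin{itemize}
\item A $0$-box with corner $(t_0,y_+,y_-)$ is bad if the conclusion of Lemma \ref{lem:tie} fails on $[t_0,t_0+1/\theta]$ for some solutions started at time $\frac12$ from data supported in $\pm[y_\pm,y_\pm+1]$.
\item A $1$-box is bad if it has a bad child.
\item For $k\ge1$, a $(k+1)$-box is bad if it has two separated bad children, or if $|\Rr(\mathbf p;\mathbf q)|>m_k$ for some $\mathbf p,\mathbf q$ in one of its tubes.
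\end{itemize}
The first condition is witnessed by finitely many strict inequalities, so it is open in the uniform topology and hence measurable. By induction, the event that a box is bad is determined by its tubes.

\smallskip\noindent\textbf{Step 2 (All boxes of the top scale are good).}
Let $p_k$ be the largest probability that a $k$-box is bad. Lemma \ref{lem:tie}, after a time shift, gives $p_0=O(\rho^M)$ for every $M$. So $p_1\le m_1^{-10}$. For $k\ge1$, shearing, (L2) and Lemma \ref{lem:dec} give
\[
p_{k+1}\le Cm_k^3\bigl(p_k^2+Ce^{-m_k}\bigr)+Ce^{-m_k}.
\]
By induction $p_k\le m_k^{-10}$ for $1\le k\le k_*$.

If $k_*\ge1$, then $m_{k_*}\ge\theta^{1/3}$ and there are at most $C\theta^2$ boxes of scale $k_*$. If $k_*=0$, then $\theta\le\rho^{-4}$ and there are at most $C\theta^3$ boxes. In both cases, all $k_*$-boxes are good with probability at least $1-C/\theta$. From now on assume this event and $\Omega_n$, with $n=\theta^2$.

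\smallskip\noindent\textbf{Step 3 (A pair of solutions visits few boxes).}
Given $f_\pm$, put $y_k^\pm(t)=\pm Z^{f_\pm}_{s_k}(0,t)$. By Lemma \ref{lem:reg}(b), these lie in $[\theta/20,3\theta]$. Let $b_k(t)$ be the $k$-box that contains $(t,y_k^+(t),y_k^-(t))$.

If $v=t'-t\ge\theta^{-2}$, then $\pm Z^{f_\pm}_t(0,t')\ge\theta v/16-Kv^{2/3}\ge0$. By Lemma \ref{lem:comp}(i),
\begin{equation}\label{eq:mono}
y_k^\pm(t')\ge y_k^\pm(t)\qquad\text{whenever }t'\ge t+\theta^{-2}.
\end{equation}
Divide $[1,2]$ into intervals of length $\theta^{-2}$. Call such an interval, and the times in it, \emph{steady} if all the labels $\lfloor y_k^\pm/m_k\rfloor$, $k\le k_*$, are constant on it. By \eqref{eq:mono}, a given label takes values on both sides of a given level in at most three intervals. So at most $C\sum_k\theta/m_k\le C\theta$ intervals are not steady. They can be covered by intervals of length $\rho^2/\theta$ with total length at most $C(\theta^{-1}+\rho^2)\le C\rho$.

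Along the steady intervals all labels are nondecreasing. Hence $b_k(t)$ takes at most $C\theta/m_k$ values at steady times.

\smallskip\noindent\textbf{Step 4 (Little time is spent in bad boxes).}
Let $1\le k<k_*$, and fix a good $(k+1)$-box $b$. If $b_{k+1}(t)=b$, then $b_k(t)$ is a child of $b$, by Lemma \ref{lem:comp}(i) and confinement.

Suppose that $b_{k+1}(t)=b_{k+1}(t')=b$ and $t'-t\ge A2^km_k/\theta$, where $A$ is a large absolute constant. We claim that $b_k(t)$ and $b_k(t')$ are separated. Let
\[
\gamma^\pm_t(s)=y_{k+1}^\pm(t)\,\frac{t-s}{t-s_{k+1}},
\]
so that $\pm\gamma_t^\pm$ are the two lines at time $t$. For $s_k\le s\le t+2m_k/\theta$, \eqref{eq:mono} gives
\[
\gamma^\pm_{t'}(s)-\gamma^\pm_t(s)\ge y^\pm_{k+1}(t)\frac{(s-s_{k+1})(t'-t)}{(t-s_{k+1})(t'-s_{k+1})}\ge\frac{Am_k}{160}.
\]
Also $\gamma_t^\pm(s)\ge-Cm_k$ for these $s$. So each line of $t'$ is at distance at least $(A/160-C)m_k$ from each line of $t$. The doubled tubes of the children are within $52m_k$ of their lines, and the claim follows.

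Since $b$ is good, the times with $b_{k+1}(t)=b$ and $b_k(t)$ bad lie in one interval of length $A2^km_k/\theta$. If $b_0(t)$ is bad, then for some $1\le k<k_*$ the box $b_k(t)$ is bad and $b_{k+1}(t)$ is good. By Step 3, the steady times with $b_0(t)$ bad are covered by intervals, each longer than $\rho^2/\theta$, with total length at most
\[
C\sum_{k\ge1}2^km_k/m_{k+1}=C\sum_{k\ge1}2^km_k^{-1/2}\le C\rho .
\]

The remaining steady times lie in at most $C\theta$ good $0$-boxes. At the times when $b_0(t)$ is a given box, $f_\pm(0,t)$ equals the solution started at time $\frac12$ from the restriction of $f_\pm(\cdot,\frac12)$ to the corresponding unit interval. So each good box contributes at most $\rho^{-1-\ve}$ intervals of length $\rho^2/\theta$. Their total length is at most $C\rho^{1-\ve}$. \qed

\section{Proof of pathwise attractiveness}\label{sec:proof}

\begin{proposition}\label{prop:scaled}
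For small $w$, with probability at least $1-Cw^\ve$, the following holds for all $\h\in\UC_*$ and all $N\in[w^{-1/2},w^{-1}]$:
\[
|\{t\in[1,2]\cap E(\h,w):\ |Z(-w,t)|\vee|Z(w,t)|\le N\}|\le C(Nw)^{1-6\ve}.
\]
\end{proposition}
\begin{proof}
Let $n=\lceil w^{-2}\rceil$, and let $\theta_0$ be the smallest power of two that is at least $w^{-\ve}$. Below, $\theta$ is a power of two in $[\theta_0,1/w]$, and
\[
\eta=\max(\sqrt w,1/\theta),\qquad\rho=20\theta w+10K\sqrt w+1/\theta .
\]
Assume $\Omega_n$. Assume the conclusions of Lemmas \ref{lem:disc} and \ref{lem:short} for all admissible $\theta$ and $\xi$, and for all intervals in the partitions of $[1,2]$ with mesh $1/\theta$ and $\theta^{-3}$, respectively. Assume also the conclusion of Proposition \ref{prop:tie} for each pair $(\theta,\rho)$ with $\rho\le1$. All this has probability at least $1-Cw^\ve$.

Write $z_\pm(t)=Z(\pm w,t)$. Suppose that $\alpha,\alpha'\in[-n,n]$ are integers with
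\[
\alpha\le z_-(t)/t-2K,\qquad\alpha'\ge z_+(t)/t+2K.
\]
By Lemma \ref{lem:reg}(d) and Lemma \ref{lem:comp}(ii), the increments of $h(\cdot,t;\h)$ on $[-w,w]$ lie between those of $H_\alpha$ and $H_{\alpha'}$. So do those of $H_\xi$ for $\xi\in\Lambda_t(\h,w)$. Hence
\begin{equation}\label{eq:sand}
t\in E(\h,w)\quad\Longrightarrow\quad t\in\D(\alpha,\alpha').
\end{equation}
Let $E_0$ be the set of $t\in[1,2]\cap E(\h,w)$ with $|z_-|\vee|z_+|<\theta_0$. Let $E_\theta$ be the set of those with $|z_-|\vee|z_+|\in[\theta,2\theta)$. By \eqref{eq:sand},
\begin{equation}\label{eq:incl}
E_0\subseteq\D(-4\theta_0,4\theta_0),\qquad E_\theta\subseteq\D(-4\theta,4\theta).
\end{equation}
Lemma \ref{lem:short} gives $|E_0|\le w^{1/2-2\ve}$. We divide $E_\theta$ into three parts.

\smallskip\noindent\textbf{Case 1 (Both exit points are large and have the same sign).}
We treat $z_-\ge\theta/8$. The case $z_+\le-\theta/8$ is the same with the inequalities reversed. Put $u=K^4\eta^2/\theta$, so that $u\le1/\theta$. Let $s<t$ be two such times, with $v=t-s\ge u$. By Lemma \ref{lem:reg}(b), the rightmost time-$s$ maximizer for $(-w,t)$ is at least $-w+\theta v/16-Kv^{2/3}\ge w$. Lemma \ref{lem:comp}(i) then gives
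\begin{equation}\label{eq:order}
z_+(s)\le z_-(t).
\end{equation}
Thus, for each integer $j$, the times with $z_-<j\le z_+$ lie in one interval of length $u$. These intervals have total length at most $C\theta u\le w^{-\ve}\eta$.

At the other times, $z_-$ and $z_+$ have a common integer part $j$. Let $I=[t_0,t_0+1/\theta]$ be the interval of the partition that contains $t$. By \eqref{eq:order}, the values of $j$ in nonadjacent intervals are ordered. So at most $C\theta$ pairs $(I,j)$ occur. With $\xi=\lfloor j/t_0\rfloor$ we have $|z_\pm/t-\xi|\le4$, and \eqref{eq:sand} gives $t\in\D(\xi-10K,\xi+10K)$. By Lemma \ref{lem:disc}, these times are covered by intervals of length $\eta^2/\theta$ with total length at most $Cw^{-\ve}\eta$.

\smallskip\noindent\textbf{Case 2 (One exit point has absolute value below $\theta/8$).}
Let $s<t$ be two such times, and $v=t-s$. There are $x,x'\in\{-w,w\}$, an exit point $z$ of $(x,s)$ with $|z|\in[\theta,2\theta)$, and an exit point $z'$ of $(x',t)$ with $|z'|<\theta/8$. Their optimality gives
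\[
\Ll(z,0;x',t)-\Ll(z,0;x,s)\le\Ll(z',0;x',t)-\Ll(z',0;x,s).
\]
Suppose that $v\ge K^5\eta^2/\theta$. By Lemma \ref{lem:reg}(a),(c), the two sides equal $z^2v/(st)$ and $(z')^2v/(st)$, up to errors at most
\[
C\theta w+CK^2\bigl(v^{1/3}+\sqrt{\theta v}+\sqrt w\bigr).
\]
For such $v$ this error is $o(\theta^2v)$ as $w\to0$, which is a contradiction. So the times of this case lie in one interval of length $K^5\eta^2/\theta$.

\smallskip\noindent\textbf{Case 3 ($z_-\le-\theta/8$ and $z_+\ge\theta/8$).}
Let $f_\pm$ be the solutions started from the restrictions of $\h$ to $\pm[\theta/8,2\theta]$. Then $f_+(w,t)\ge f_-(w,t)$ and $f_+(-w,t)\le f_-(-w,t)$. By Lemma \ref{lem:reg}(a), $|f_\pm(x,t)-f_\pm(0,t)|\le5\theta w+2K\sqrt w$ for $|x|\le w$. Hence $|f_+(0,t)-f_-(0,t)|<\rho$, and Proposition \ref{prop:tie} applies. If $\rho>1$, we cover these times by $[1,2]$ itself.

\smallskip
Altogether, $E_\theta$ is covered by intervals of length at least $\theta^{-3}$ with total length at most $C(w^{-\ve}\eta+\rho^{1-\ve})$. If $\theta>w^{-1/2}$, this gives
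\[
|E_\theta|\le w^{1/2-2\ve}+C(\theta w)^{1-\ve}.
\]
If $\theta\le w^{-1/2}$, the total length is at most $Cw^{-\ve}/\theta$. By \eqref{eq:incl} and Lemma \ref{lem:short}, $E_\theta$ occupies at most a fraction $CK^3\theta\sqrt w$ of each covering interval. So $|E_\theta|\le w^{1/2-2\ve}$. Now sum over $\theta\le N$, and use $\sqrt w\le Nw\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first bound the exit points. For all $T$ beyond a random time that depends only on $C_1$, and all $\h\in\UC_*$,
\begin{equation}\label{eq:exit}
|Z(x,t;\h)|\le20\,\Theta_T(\h)\,T\qquad(|x|\le T,\ T\le t\le2T).
\end{equation}
Indeed, let $M=\sup_{[-T,T]}\h$. If $M=-\infty$, the bound follows from the definition of $\Theta_T$. Otherwise (L2) gives $h(x,t;\h)\ge M-5T$. For $|z|\ge20\Theta_TT$ it gives
\[
\h(z)+\Ll(z,0;x,t)\le M+\frac{z^2}{4T}-\frac{0.44\,z^2}{T}<M-5T .
\]

Apply Proposition \ref{prop:scaled} after rescaling by $T'$, with $w=a'(T')^{-2/3}$. Here $T'$ and $a'$ run over the powers of two with $1\le a'\le(T')^{1/3}$. The failure probabilities are summable. So, almost surely, the conclusion holds for all large $T'$ and all such $a'$.

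Given $T$ and $a$, choose $a'\in[a,2a)$, and cover $[T,2T]$ by two intervals $[T',2T']$. By \eqref{eq:exit}, we may take $N=20\Theta_TT(T')^{-2/3}$. Then $N\ge w^{-1/2}$, and $Nw$ is comparable to $a\Theta_TT^{-1/3}$. If $Nw>1$, the bound \eqref{eq:main} is trivial. Otherwise the proposition gives \eqref{eq:main} with $6\ve$ in place of $\ve$. This suffices, since $\ve$ is arbitrary.

Under the assumption of (i), $\Theta_T(\h)=o(T^{1/3})$. Under that of (ii), $\Theta_T(\h)=O(T^{(p-1)/(2-p)})$. Both statements follow by summing \eqref{eq:main} over dyadic $T$, because $\frac23+\frac{p-1}{2-p}=\frac{1+p}{3(2-p)}$.
\end{proof}

\section{Optimality}\label{sec:sharp}

In this section, constants may also depend on the parameters of Theorem \ref{thm:sharp}.

\subsection{Data that hold a shock near the origin}
Let $z_j=2^j$ and $T_j=z_j^{2-p}$. Given numbers $c_j=O(z_j^{1/2})$, define
\[
\h(-z_j)=\tfrac b2z_j^p,\qquad\h(z_j)=\tfrac b2z_j^p+c_j\qquad(j\ge1),
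\]
and $\h=-\infty$ elsewhere.

For $\tau=4/(bp)$, the function $r\mapsto\frac b2r^p-r^2/\tau$ on $(0,\infty)$ has its unique maximum at $r=1$. So there are $\tau_1<\tau<\tau_2\le2\tau_1$ with the following property. For $t\in I_j=[\tau_1T_j,\tau_2T_j]$ and $i\ne j$,
\[
\bigl(\tfrac b2z_j^p-z_j^2/t\bigr)-\bigl(\tfrac b2z_i^p-z_i^2/t\bigr)\ge cz_j^p\bigl(1+(z_i/z_j)^2\bigr).
\]
Put $a_t=at^\kappa$, and note that $\kappa\le1/3$. By (L2), almost surely, for all large $j$, all $t\in I_j$ and all $|x|\le a_t$,
\begin{equation}\label{eq:two}
h(x,t;\h)=\tfrac b2z_j^p+\max\{\Ll(-z_j,0;x,t),\ c_j+\Ll(z_j,0;x,t)\}.
\end{equation}
Let $\Delta_j(x,t)=\Ll(z_j,0;x,t)-\Ll(-z_j,0;x,t)$. This is nondecreasing in $x$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}{\rm(i)}]
Let $J_t=(\Delta_j(-a_t,t),\Delta_j(a_t,t))$ and $\zeta_j=z_j/(2\tau_2T_j)$. By Lemma \ref{lem:reg}(d) after rescaling, and Lemma \ref{lem:comp}(ii), with probability tending to one we have
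\[
|J_t|\ge(H_{\zeta_j}-H_{-\zeta_j})(a_t,t)-(H_{\zeta_j}-H_{-\zeta_j})(-a_t,t)\qquad\text{for all }t\in I_j .
\]
The right side has mean $8\zeta_ja_t$ and standard deviation at most $C\sqrt{a_t}$.

There is $q>0$ such that, with probability tending to one, $|J_t|\ge\zeta_ja_t$ on a fraction at least $q$ of $I_j$. If $(p,\kappa)\ne(1,0)$, this follows from Chebyshev's inequality, since $\zeta_j\sqrt{a_t}\to\infty$. If $(p,\kappa)=(1,0)$, then $\zeta_j$ and $a_t$ are constant, and it follows from (S4) and Birkhoff's theorem.

Now $\zeta_ja_t$ is of order $T_j^{\chi-2/3}\le T_j^{1/3}$. Also $\Delta_j(0,t)$ lies in the closure of $J_t$, and $\E|\Delta_j(0,t)|\le CT_j^{1/3}$ by (L1) and (L2). By Markov's inequality, for large $M$, with probability at least $1-C/M-o(1)$,
\begin{equation}\label{eq:levels}
\int_{I_j}\bigl|J_t\cap[-MT_j^{1/3},MT_j^{1/3}]\bigr|\,dt\ge cT_j^{\chi+1/3}.
\end{equation}
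By Fatou's lemma, almost surely there is $M$ such that \eqref{eq:levels} holds for infinitely many $j$.

If $-c_j\in J_t$, then \eqref{eq:two} gives
\[
h(a_t,t;\h)-h(-a_t,t;\h)=c_j+\Ll(z_j,0;a_t,t)-\Ll(-z_j,0;-a_t,t).
\]
By (S2) and (S4), almost surely, for almost every $t$, the increments $H_\xi(a_t,t)-H_\xi(-a_t,t)$, $\xi\in\R$, form a countable set. So for almost every $t$, all but countably many choices of $-c_j\in J_t$ make $t\in E^*(\h,a_t)$.

By Fubini's theorem, for each $j$ that satisfies \eqref{eq:levels} we can choose $|c_j|\le MT_j^{1/3}$ so that these times have measure at least $cT_j^\chi/(2M)$. Put $c_j=0$ for all other $j$. After changing finitely many $c_j$ to $0$, we also have $\h(x)\le b|x|^p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}{\rm(iii)}]
Take $p=1$, $\kappa=0$ and $b=4$, so that $\tau=1$. Let $c_j=-\Delta_j(0,z_j)$, which is $O(z_j^{1/2})$ by (L2). By \eqref{eq:two}, on any compact set and for large $j$,
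\[
\bar h(x,z_j;\h)=\max_\pm\{\Ll(\pm z_j,0;x,z_j)-\Ll(\pm z_j,0;0,z_j)\}.
\]
For each $\delta>0$, with probability tending to one, the increments of these two profiles lie between those of $H_{\pm1-\delta}$ and $H_{\pm1+\delta}$. By (S2), the profiles agree with $\bar H_{\pm1}(\cdot,z_j)$ on the compact set with probability tending to one. Now apply (S4).
\end{proof}

\subsection{Independent data}
\begin{proof}[Proof of Theorem \ref{thm:sharp}{\rm(ii)}]
We begin with the upper bound for $\h(x)=2\xi x$. By (L2), for large $T$, $|x|\le a$ and $t\in[T,2T]$, the exit points are within $T^{2/3}\log^2T$ of $\xi t$. So, for each $\delta>0$, the increments of $h$ on $[-a,a]$ lie between those of $H_{\xi\pm T^{-1/3+\delta}}$ for all large dyadic $T$. By (S2), the expected measure of the times in $[T,2T]$ at which these two differ is at most $CT^{2/3+\delta}$. Markov's inequality and the Borel--Cantelli lemma give the upper bound.

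For the lower bound, let $H'$ be the solution started from an independent copy $G'_\xi$ of $G_\xi$. Put $X=H_\xi-H'$, and let $S$ be the set of times at which $X(\cdot,t)$ is nonconstant on $[-a,a]$. Given $(\h,\Ll)$, the solutions $H_\xi$ and $H'$ are independent and identically distributed. If the claimed bound failed with positive probability, it would therefore fail for both of them with positive probability. At each time of $S$, the function $\bar h$ differs on $[-a,a]$ from one of $\bar H_\xi,\bar H'$. So it suffices to show that, almost surely,
\begin{equation}\label{eq:ea}
e(a):=\limsup_{T\to\infty}\frac{\log|S\cap[0,T]|}{\log T}\ge\frac23 .
\end{equation}

\smallskip\noindent\textbf{The case $\xi\ne0$.}
Fix a small $\delta>0$. Rescale by a dyadic $T$ and apply Lemma \ref{lem:reg}, with $n=T$, to both solutions. Almost surely, for large $T$, the following two statements hold on $[T,2T]$.

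First, $X(0,t)=(G_\xi-G'_\xi)(\xi t)+O(T^{1/3}\log^CT)$. This follows from the location of the exit points, (L2), and the Brownian modulus of continuity.

Second, let $s<t\le s+T^{-\delta}$. The time-$s$ maximizers for $(0,t)$ lie in $[-T^{-\delta/2},T^{-\delta/2}]$. By Lemma \ref{lem:comp}(iii) and Lemma \ref{lem:reg}(a), the difference $|X(0,t)-X(0,s)|$ is at most $1$, and it vanishes unless $s\in S$.

Divide $[T,2T]$ into blocks of length about $T^{2/3+\delta}$. The increments of $(G_\xi-G_\xi')(\xi t)$ over the blocks are independent Gaussians with standard deviation of order $T^{1/3+\delta/2}$. By the first statement, almost surely for large $T$, the absolute increments of $X(0,\cdot)$ over the blocks add up to at least $cT^{2/3-\delta/2}$. By the second, every translate of $T^{-\delta}\Z$ contains at least $cT^{2/3-\delta/2}$ points of $S\cap[T,2T]$. Integrating over the translates gives $|S\cap[T,2T]|\ge cT^{2/3-3\delta/2}$. This proves \eqref{eq:ea}.

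\smallskip\noindent\textbf{The case $\xi=0$.}
For $|x|\le1$ and small $w$, put
\[
V_x(t)=|X(x+w,t)-X(x-w,t)|,\qquad U_x=\frac1{2w}\int_1^2V_x(t)\,dt .
\]
Let $A_M$ be the event that, for all $|y|\le2$, $t\in[1,2]$ and $s\in\{0\}\cup[1,t)$, the rightmost time-$s$ maximizers of both solutions at $(y,t)$ are within $M\sqrt{t-s}$ of $y$. Lemma \ref{lem:reg} and the Borel--Cantelli lemma along $n=2^j$ give $\Pp(A_M)\to1$ as $M\to\infty$.

On $A_M$, Lemma \ref{lem:comp}(ii) gives $V_x(t)\le\Gamma(s,t)$. Here $r=w+M\sqrt{t-s}$, and $\Gamma(s,t)$ is the increment of $\Ll(x+r,s;\cdot,t)-\Ll(x-r,s;\cdot,t)$ over $[x-w,x+w]$. By (L1), $\E\Gamma(s,t)=8rw/(t-s)$. For $1\le s<t\le2$ with $t-s\ge w^2$, independence in time gives
\[
\E[V_x(s)V_x(t);A_M]\le\E\Gamma(0,s)\,\E\Gamma(s,t)\le C_Mw^2(t-s)^{-1/2}.
\]
For $t-s<w^2$, the left side is at most $Cw$, by (S4) and the Cauchy--Schwarz inequality. Hence $\E[U_x^2;A_M]\le C_M$, uniformly in $w$ and $x$.

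On the other hand,
\[
\liminf_{w\to0}\int_{-1}^1U_x\,dx\ge\int_1^2|X(1,t)-X(-1,t)|\,dt .
\]
The right side has positive expectation. Otherwise, for some $t$, spatial stationarity would give $X(2k,t)=X(0,t)$ for all $k\in\Z$. This is impossible, because $X(2k,t)-X(2k,0)$ is stationary in $k$ and $X(\cdot,0)$ is a Brownian motion.

Take $M$ large. Fatou's lemma and the Paley--Zygmund inequality show that, for each small $w$, some $x$ has $\Pp(U_x\ge c)\ge c$. By stationarity this holds for $x=0$. Lemma \ref{lem:reg}, with $n=\lceil1/w\rceil$, gives $V_0\le CK\sqrt w$ on $[1,2]$ with overwhelming probability. So $V_0$ is nonzero on a set of measure at least $c\sqrt w/K$, with probability at least $c$. Taking $w=aT^{-2/3}$ and undoing the scaling, we find $\Pp(e(a)\ge2/3)>0$.

The variable $e(a)$ is nondecreasing in $a$, and by scaling its law does not depend on $a$. So it is almost surely constant in $a$, and therefore invariant under rescaling. Rescaling acts in a mixing way on $(\Ll,G_0,G_0')$. For the Brownian motions this is classical. For $\Ll$, it holds because events can be approximated by events that involve a compact set of positive times, and increments over disjoint time intervals are independent. Hence \eqref{eq:ea} holds almost surely.
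\end{proof}

\section{Ergodic theorem and uniqueness}\label{sec:erg}

A function of time \emph{tends to zero in density} if, for each $\delta>0$, its absolute value exceeds $\delta$ only on a set of density zero.

\begin{lemma}\label{lem:slow}
Almost surely, for every $\h\in\UC$, the slope $\xi_t(\h)$ is bounded as $t\to\infty$, and for each $L>0$ the quantity $\sup_{0\le u\le L}|\xi_{t+u}(\h)-\xi_t(\h)|$ tends to zero in density.
\end{lemma}
\begin{proof}
Let $a_t=t^{1/4}$. By \eqref{eq:exit}, the intervals $\Lambda_t(\h,a_t)$ eventually lie in a bounded set. By Theorem \ref{thm:main}(ii), outside a set of density zero all the $\bar H_\xi(\cdot,t)$ with $\xi\in\Lambda_t(\h,a_t)$ agree on $[-a_t,a_t]$.

For rational $\alpha<\alpha'$, the probability that $G_\alpha=G_{\alpha'}$ on $[-A,A]$ tends to zero as $A\to\infty$. By Birkhoff's theorem, $\bar H_\alpha$ and $\bar H_{\alpha'}$ therefore agree on $[-a_t,a_t]$ only for a set of times of density zero. Apply this to the neighboring points of a fine finite grid. It follows that the length of $\Lambda_t(\h,a_t)$ tends to zero in density.

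Rescale by dyadic $T$ and apply Lemma \ref{lem:reg}(b) with $n=T$. For large $t$ and $u\le L$, the time-$t$ maximizers for $(0,t+u)$ lie in $[-a_t,a_t]$. By Lemma \ref{lem:comp}(i), $Z(0,t+u)/t\in\Lambda_t(\h,a_t)$. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:erg}]
By (S2), the map $\boldsymbol\xi\mapsto\mu_{\boldsymbol\xi}$ is continuous. By Lemma \ref{lem:slow}, the measures $\frac1T\int_0^T\mu_{\boldsymbol\xi_t}dt$ are then relatively compact as $T\to\infty$. So it suffices to prove \eqref{eq:erg} for a countable convergence-determining class of functions $F$. We may assume that $|F|\le1$ and that $F$ depends only on the restrictions to an interval $[-a,a]$. By (S2), $\mu_{\boldsymbol\xi}(F)$ is Lipschitz in $\boldsymbol\xi$. Constants may now depend on $k$ and $a$.

Fix integers $\Theta,L\ge1$ and a rational $\delta>0$. For $\boldsymbol\alpha$ in the finite grid $(\delta\Z)^k\cap[-\Theta,\Theta]^k$, put $F_{\boldsymbol\alpha}(s)=F((\bar H_{\alpha_i}(\cdot,s))_i)$. Let $e_{\boldsymbol\alpha}(s)$ be the indicator that $\bar H_{\alpha_i-2\delta}(\cdot,s)$ and $\bar H_{\alpha_i+2\delta}(\cdot,s)$ differ on $[-a,a]$ for some $i$. Define
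\[
\Psi_L(t)=\max_{\boldsymbol\alpha}\Bigl\{\Bigl|\frac1L\int_t^{t+L}F_{\boldsymbol\alpha}(s)\,ds-\mu_{\boldsymbol\alpha}(F)\Bigr|+\frac2L\int_t^{t+L}e_{\boldsymbol\alpha}(s)\,ds\Bigr\}.
\]
This process is stationary and ergodic, and it does not involve the initial data. By (S2) and (S4), $\limsup_{L\to\infty}\E\Psi_L(0)\le C\delta$. Work on the event on which the time averages of all these countably many processes converge to their means.

Given $\h^1,\dots,\h^k$, choose $\Theta$ larger than the eventual bound on their slopes, and put $E=\bigcup_iE(\h^i,a)$. By Lemma \ref{lem:slow}, for $t$ outside a set of density zero, there is one grid point $\boldsymbol\alpha$ within $2\delta$ of $\boldsymbol\xi_s$ in each coordinate for all $s\in[t,t+L]$. If $s\notin E$ and $e_{\boldsymbol\alpha}(s)=0$, then $F(\mathbf h_s)=F_{\boldsymbol\alpha}(s)$. Hence
\[
\Bigl|\frac1L\int_t^{t+L}\bigl(F(\mathbf h_s)-\mu_{\boldsymbol\xi_s}(F)\bigr)ds\Bigr|\le\Psi_L(t)+C\delta+\frac2L\,|E\cap[t,t+L]| .
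\]
Average over $t\in[0,T]$. The set $E$ has density zero by Theorem \ref{thm:main}. Letting $T\to\infty$, then $L\to\infty$, then $\delta\to0$, gives \eqref{eq:erg}.

For uniqueness, adjoin an independent $G$ if necessary, and take expectations in \eqref{eq:erg}. The averaged law of $\mathbf h_t$ is then asymptotic to $\int\mu_{\boldsymbol\xi}\,\pi_T(d\boldsymbol\xi)$, where $\pi_T=\frac1T\int_0^T\operatorname{Law}(\boldsymbol\xi_t)\,dt$. The measures $\pi_T$ are tight as $T\to\infty$, because $\boldsymbol\xi_t$ is almost surely eventually bounded. The conclusion follows from the continuity of $\boldsymbol\xi\mapsto\mu_{\boldsymbol\xi}$.
\end{proof}

\section{Open problems}\label{sec:open}
\begin{enumerate}
\item We have determined the exponents, but not the factor $T^{o(1)}$ in Theorem \ref{thm:main}(ii). Is it a power of $\log T$? Lemma \ref{lem:tie} links this question to the longest increasing subsequence of a random walk.
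\item For data bounded above by a multiple of $1+|x|^p$ with $p<1$, the set $E^*$ should be smaller than our bound for $E$. Does its exponent remain $\frac{1+p}{3(2-p)}$ down to $p=\frac12$?
\item Is $5/4$ also the critical growth exponent for pathwise attraction in the KPZ equation?
\end{enumerate}

\appendix
\section{Two estimates for Brownian motion}

\begin{lemma}\label{lem:BM}
Let $1\le L\le n^2$ be an integer. Call $[i,i+1]$, for $0\le i<L$, the unit intervals. Each of the following holds with overwhelming probability.
\begin{enumerate}
\item Let $W$ be a Brownian motion with variance per unit time in $[1/25,400]$ and any drift $\mu$. Every interval of length one is visited by $W$ during at most $K^2\sqrt L$ unit intervals.
\item Let $W$ be a two-sided Brownian motion with variance $4$ and drift $\mu>0$. The function $S(x)=\sup_{y\le x}W(y)$ is nonconstant on at most $K(\sqrt L+\mu L)$ unit intervals.
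\end{enumerate}
\end{lemma}
\begin{proof}
(i) With overwhelming probability, the centered increments over all $[s,t]\subseteq[0,L]$ are at most $K(1+t-s)$ in absolute value. If $|\mu|>3K$, any two visits to an interval of length one are then at most one time unit apart, and we are done.

If $|\mu|\le3K$, visits during $[i,i+1]$ and $[i',i'+1]$ imply $|W(i')-W(i)|\le11K$. For fixed $i$, let $\nu$ be the number of $i'\in[i,L)$ with this property. The Markov property and the bound on the Gaussian density give $\E\nu^m\le m!\,(CK\sqrt L)^m$. So $\Pp(\nu>K^2\sqrt L)\le2e^{-cK}$. Take a union bound over $i$.

(ii) Let $\tau_1$ be the first $x\ge0$ with $W(x)=S(x)$, and let $\tau_{i+1}$ be the first such $x\ge\tau_i+1$. If $\nu$ is the number of $\tau_i\le L$, then $S$ is nonconstant on at most $3\nu$ unit intervals. The variables $(W(\tau_i+1)-W(\tau_i))^+$ are i.i.d., and each exceeds $1$ with probability at least $c$.

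Put $\ell=\lfloor K(\sqrt L+\mu L)/3\rfloor$. With overwhelming probability, the sum of the first $\ell$ of these variables is at least $c\ell$. If $\nu\ge\ell$, this sum is at most $S(L+1)-S(0)$. With overwhelming probability the latter is at most $\sqrt{KL}+2\mu L$, which is less than $c\ell$. Hence $\nu<\ell$.
\end{proof}

\end{document}
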